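\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{On the large eigenvalues of random matrices with long range dependent entries: universality, a Weyl law and the critical Ising model}}

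\bigskip\bigskip\textbf{Abstract}
\end{center}

When the correlations between the entries of a symmetric random matrix of order $n$ decay with an exponent $\alpha<1$, the eigenvalues spread over all the scales from $n^{1/2}$ to $n^{1-\alpha/2}$. For a large class of fields we prove that Gaussian universality, which was known for the bulk, persists over this range. If $k\to\infty$ and $k=o(n)$, the $k$-th largest eigenvalue is equivalent to $\sqrt n\,(\kappa n/k)^{(1-\alpha)/2}$, where $\kappa$ depends only on the covariance at infinity. The class contains linear fields, nonlinear functions of Gaussian fields and the critical planar Ising model. For the Ising model we obtain the tail exponent $8/3$ predicted by Saberi, Saber and Moessner, we disprove the Fr\'echet law which they proposed for the largest eigenvalue, and we show that universality fails for every fixed $k$.

\section{Introduction}

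The bulk of the spectrum of a symmetric matrix with stationary entries is well understood. Gaussian entries were treated by Khorunzhy and Pastur \cite{KP} and Chakrabarty \textit{et al} \cite{CHS}, and finite range dependence by Anderson and Zeitouni \cite{AZ}. Banna, Merlev\`ede and Peligrad \cite{BMP} proved that a square integrable function of an i.i.d.\ field can be replaced by a Gaussian field with the same covariance, however slowly this covariance decays. Peligrad and Peligrad \cite{PP} then found the limiting equation. These theorems do not see a group of $o(n)$ eigenvalues. Finer results are known under quantitative weak dependence conditions, see Erd\H{o}s \textit{et al} \cite{EKS} and Banna \textit{et al} \cite{BDM}. Merlev\`ede \textit{et al} \cite{MNT} studied the largest eigenvalue for independent samples of a long memory process.

With long memory in both directions, the most visible effects concern precisely the $o(n)$ largest eigenvalues, and they have been explored by physicists. Saberi, Saber and Moessner \cite{SSM} filled a matrix with the spins of the critical Ising model. They predicted a limiting distribution with tail exponent $8/3$, and a Fr\'echet law for the largest eigenvalue. Saberi and Moessner \cite{SM} derived the exponent $2/(1-\alpha)$ for the signs of a Gaussian field from a scaling argument in the limiting equation. \"Onder \textit{et al} \cite{OSM} analyzed lattice models through their covariance, and pointed out that the higher cumulants need not be negligible at criticality.

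We show here that the covariance does determine the $k$-th largest eigenvalue as soon as $k\to\infty$, at any speed, and we compute its asymptotics. To our knowledge these asymptotics are new even for Gaussian entries. The idea is that the $k$-th eigenvalue only feels the fluctuations of the field at distances comparable to $n/k$. Longer scales are negligible in Hilbert--Schmidt norm. Shorter scales carry almost all of that norm, but they are negligible in a higher Schatten norm. The remaining scales are handled by a conditional version of the block Lindeberg method of \cite{BMP}, which builds on Chatterjee \cite{Ct}. For the Ising model we also prove that the largest eigenvalues converge to those of a random compact operator, which obeys a Weyl law almost surely.

The general results are stated in Section \ref{S2} and applied in Section \ref{S3}. They are proved in Section \ref{S4}, with the help of matrix inequalities collected in Section \ref{S5}. The constant $\kappa$ is identified in the Appendix.

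We use the following notation. For $x=(x_1,x_2)$, $|x|$ is the maximum norm, $|x|_2$ the Euclidean norm, and $x^T=(x_2,x_1)$. We set $\Lambda_n=\{1,\dots,n\}^2$. For an array $Y$ indexed by a subset of $\Lambda_n$, and extended by zero, we write
\[
\av{Y}_q=\Big(n^{-2}\sum_x\E|Y_x|^q\Big)^{1/q}.
\]
An array is $r$-dependent given a $\sigma$-field if its restrictions to any two sets at distance larger than $r$ are conditionally independent. For a matrix $M$, $\|M\|$ is the operator norm and $\|M\|_q$ the Schatten norm. If $M$ is symmetric, $\lambda_1(M)\ge\lambda_2(M)\ge\dots$ are its eigenvalues and $N(y;M)$ is the number of those exceeding $y$. The L\'evy distance between nonincreasing functions on $(0,\infty)$ is
\[
\Lv(F,F')=\inf\{\varepsilon>0:\ F(x+\varepsilon)\le F'(x)+\varepsilon,\ F'(x+\varepsilon)\le F(x)+\varepsilon\ \text{ for all }x>0\}.
\]
Constants $C$ may change from line to line and never depend on $n$.

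\section{Main results}\label{S2}

\subsection{On the large eigenvalues of symmetric matrices with long range dependent entries}

Fix $\alpha\in(0,1)$, set
\[
p=\frac2{1-\alpha},
\]
and fix $q\ge4$ with $q>p$. For each $n$, let $X=(X_x)_{x\in\Lambda_n}$ be a real random array, whose law may depend on $n$. We denote by $M_n(X)$ either of the two usual symmetrizations, with entries
\begin{equation}\label{sym}
X_{\max(i,j),\min(i,j)}\qquad\text{or}\qquad (X_{i,j}+X_{j,i})/\sqrt2 .
\end{equation}
We consider the following assumptions, in which the bounds are uniform in $n$.

\begin{enumerate}
\item[$\mathbf{A_1}$] For $0\le j\le\log_2n$ there are arrays $U_j$, with $U_0=0$, and $\sigma$-fields $\G_0\supset\G_1\supset\cdots$ such that, given $\G_j$, the vector-valued array $(U_0,\dots,U_j)$ is centered and $2^j$-dependent.
\item[$\mathbf{A_2}$] $\av{X-U_j}_q\le C2^{-\alpha j/2}$ for all these $j$.
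\item[$\mathbf{A_3}$] There is a sequence $\epsilon_h\to0$ such that, for $i\le j\le J$, $u\in\Z^2$ and $Y=U_j-U_i$,
\[
n^{-2}\sum_x\Var\big(\E(Y_xY_{x+u}\mid\G_J)\big)\le\epsilon_{J-j}\,2^{-2\alpha i}.
\]
\item[$\mathbf{A_4}$] There is a function $\gamma$ on $\Z^2$ with $\gamma(u)\sim c(u)$ as $|u|\to\infty$, where $c:\R^2\setminus\{0\}\to(0,\infty)$ is continuous and homogeneous of degree $-\alpha$, such that for $\varepsilon>0$ and $x,y\in[\varepsilon n,(1-\varepsilon)n]^2$,
\[
|\Cov(X_x,X_y)-\gamma(x-y)|\le\delta_\varepsilon\Big(\frac{1+|x-y|}n\Big)(1+|x-y|)^{-\alpha}.
\]
Here $\delta_\varepsilon$ is a bounded function which tends to $0$ at $0$.
\end{enumerate}

The array $U_j$ is the part of $X$ which lives on scales smaller than $2^j$. By $\mathbf{A_2}$, the variance of the remainder is at most of the order of the covariance at distance $2^j$. Assumption $\mathbf{A_3}$ is void when the $\G_j$ are trivial. For a stationary field, $\mathbf{A_4}$ only says that the covariance is equivalent to $c$.

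To look at the spectrum on a given scale, we take a real number $\ell=\ell_n\ge1$ and set
\begin{equation}\label{scale}
m=\frac n\ell,\qquad t=\sqrt n\,\ell^{1/p}=\sqrt{n\ell^{1-\alpha}},\qquad F_M(x)=\frac1m N(xt;M).
\end{equation}
The choice $\ell=1$ corresponds to the empirical spectral distribution. In general, $F_M$ describes the eigenvalues whose rank is of order $m$.

\begin{theorem}\label{T1}
Assume $\mathbf{A_1}$--$\mathbf{A_3}$, and let $G$ be a centered Gaussian array with the same covariance as $X$. For every sequence $\ell\ge1$ with $\ell=o(n)$,
\[
\Lv\big(F_{M_n(X)},F_{M_n(G)}\big)\to0\quad\text{in probability.}
\]
\end{theorem}

Our main result is the following Weyl law.

\begin{theorem}\label{T2}
Assume $\mathbf{A_1}$--$\mathbf{A_4}$. There is $\kappa\in(0,\infty)$, depending only on $c$ and on the choice made in \eqref{sym}, with the following properties.
\begin{enumerate}
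\item[(i)] For every sequence of integers $k\to\infty$ with $k=o(n)$,
\[
\frac{\lambda_k(M_n(X))}{\sqrt n\,(\kappa n/k)^{1/p}}\to1\quad\text{in probability.}
\]
\item[(ii)] The empirical spectral distribution of $n^{-1/2}M_n(X)$ converges in probability to a nonrandom symmetric law $\mu$, and $\mu(x,\infty)\sim\kappa x^{-p}$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

In the isotropic case $c(u)=c_0|u|_2^{-\alpha}$, the constant is the same for both symmetrizations. It is given by a scale invariant equation, whose kernel is the Fourier transform of $c$:
\[
\hat c(\xi,\eta)=c_0\,\pi^{\alpha-1}\frac{\Gamma(1-\alpha/2)}{\Gamma(\alpha/2)}\,(\xi^2+\eta^2)^{\alpha/2-1}.
\]

\begin{proposition}\label{P3}
Let $c(u)=c_0|u|_2^{-\alpha}$. There is a unique measurable family $(\nu_\xi)_{\xi\ne0}$ of symmetric probability measures on $\R$ whose Stieltjes transforms $g(\xi,z)=\int(y-z)^{-1}\nu_\xi(dy)$ satisfy
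\begin{equation}\label{QVE}
g(\xi,z)=-\Big(z+\int_\R\hat c(\xi,\eta)g(\eta,z)\,d\eta\Big)^{-1},\qquad\operatorname{Im}z>0.
\end{equation}
Moreover $\kappa=\int|y|^p\,\nu_1(dy)$.
\end{proposition}

\subsection{On the large eigenvalues of Gram matrices}

Fix $\vartheta\in(0,1]$. Let $\mathcal X$ be the matrix formed by the first $[\vartheta n]$ columns of $X$, and $\mathbb B_n=n^{-1}\mathcal X\mathcal X^T$.

\begin{theorem}\label{T4}
Assume $\mathbf{A_1}$--$\mathbf{A_4}$. There is $\kappa'\in(0,\infty)$, depending only on $c$ and $\vartheta$, such that $\lambda_k(\mathbb B_n)/(\kappa'n/k)^{1-\alpha}\to1$ in probability whenever $k\to\infty$ and $k=o(n)$.
\end{theorem}

\section{Examples}\label{S3}

\subsection{Functions of i.i.d.\ fields and linear processes}

Let $X$ be a centered stationary function of an i.i.d.\ field $(\xi_u)_{u\in\Z^2}$, as in \cite{BMP}, and let $X_x^{(r)}=\E(X_x\mid\xi_u,\,|u-x|\le r)$. If
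\begin{equation}\label{NED}
\big(\E|X_0-X_0^{(r)}|^q\big)^{1/q}\le Cr^{-\alpha/2}\quad\text{and}\quad\E|X_0|^q<\infty,
\end{equation}
then $\mathbf{A_1}$--$\mathbf{A_3}$ hold with trivial $\sigma$-fields and $U_j=X^{(2^{j-1})}$ for $j\ge1$.

\begin{corollary}
Let $X_x=\sum_ua_u\xi_{x-u}$, where $\xi_0$ is centered, of variance one and in $\mathbb L^q$. Assume that $a_u\sim a(u)$, where $a$ is positive, continuous and homogeneous of degree $-1-\alpha/2$. Then Theorems \ref{T1}, \ref{T2} and \ref{T4} apply, with $c(u)=\int a(v)a(u+v)\,dv$.
\end{corollary}

Indeed, \eqref{NED} follows from the Marcinkiewicz--Zygmund inequality, and $\gamma\sim c$ from the convergence of Riemann sums.

\subsection{Nonlinear functions of Gaussian fields}

Condition \eqref{NED} is too restrictive for functions such as the sign of a Gaussian field. This is one reason for the conditioning in $\mathbf{A_1}$.

\begin{corollary}\label{C6}
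Let $\Psi$ be a centered stationary Gaussian field of variance one, with covariance $b_0|u|_2^{-\beta}+O(|u|^{-\beta-2})$, $b_0,\beta>0$, and spectral density bounded away from zero. Let $X_x=\phi(\Psi_x)\in\mathbb L^q$, where $\phi=\sum_{k\ge\nu}\phi_kH_k$ has Hermite rank $\nu\ge1$ and $\alpha=\nu\beta<1$. Then Theorems \ref{T1}, \ref{T2} and \ref{T4} apply, with $c(u)=\nu!\,\phi_\nu^2\,b_0^\nu\,|u|_2^{-\alpha}$.
\end{corollary}

The model of \cite{SM} corresponds to $\phi=\operatorname{sign}$ and to the covariance $(1+|u|_2^2)^{-H}$. This covariance is a mixture of Gaussian kernels, so its spectral density is bounded away from zero. For $H<1/2$ we obtain the tail exponent $2/(1-2H)$ found there. The amplitude of the tail was expected in \cite{SM} to involve the whole covariance. By Theorem \ref{T2}, it only involves its behavior at infinity.

\subsection{The critical Ising model}

We call $\sigma\in\{-1,1\}^{\Lambda_n}$ a critical Ising configuration if, given its values on the boundary of $\Lambda_n$, it follows the nearest neighbor Ising law in zero field at inverse temperature $\frac12\log(1+\sqrt2)$. This covers fixed, free and periodic boundary conditions, as well as the infinite volume state.

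\begin{theorem}\label{T7}
Critical Ising configurations satisfy $\mathbf{A_1}$--$\mathbf{A_4}$ with $\alpha=1/4$ and $c(u)=c_0|u|_2^{-1/4}$, where $c_0$ is the amplitude of the critical two-point function. In particular $\mu(x,\infty)\sim\kappa x^{-8/3}$, with $\kappa$ as in Proposition \ref{P3}. Moreover:
\begin{enumerate}
\item[(i)] If $k_n\to\infty$, then
\[
\max_{k_n\le k\le n/k_n}\Big|\frac{\lambda_k(M_n(\sigma))}{n^{7/8}(\kappa/k)^{3/8}}-1\Big|\to0\quad\text{in probability.}
\]
\item[(ii)] In the infinite volume state, the variables $n^{-7/8}\lambda_k(M_n(\sigma))$, $k\ge1$, converge jointly in law to the positive eigenvalues $\lambda_k(\K)$ of a random compact self-adjoint operator $\K$ on $L^2[0,1]$. Almost surely $\lambda_k(\K)\sim(\kappa/k)^{3/8}$ as $k\to\infty$, and for large $x$,
\begin{equation}\label{tail}
e^{-Cx^{16}}\le\PP(\lambda_1(\K)>x)\le e^{-x^{16}/C}.
\end{equation}
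\item[(iii)] Let $G$ be the centered Gaussian field with the covariance of the infinite volume state. For each fixed $k$ and large $x$, $\liminf_n\PP(n^{-7/8}\lambda_k(M_n(G))>x)\ge e^{-C_kx^2}$.
\end{enumerate}
\end{theorem}

By (ii) and (iii), no eigenvalue of fixed rank is universal. Hence the condition $k\to\infty$ is sharp. The kernel of $\K$ is the symmetrized magnetization field of Camia, Garban and Newman \cite{CGN1}, who found the exponent $16$ for the total magnetization \cite{CGN2}. The bound \eqref{tail} excludes a Fr\'echet law. We prove the tail exponent for the distribution function of $\mu$ and not for a density, and we do not decide whether $\mu$ is the Student law suggested in \cite{SSM}.

\section{Proofs of the main results}\label{S4}

Let $T_n=\{x\in\Lambda_n:x_2\le x_1\}$. For an array $Y$ on $T_n$, let $[Y]$ be the symmetric matrix with lower triangle $Y$. Both matrices \eqref{sym} are of the form $[X']$, with $X'$ linear in $X$. So is the matrix $\left(\begin{smallmatrix}0&\mathcal X^T\\ \mathcal X&0\end{smallmatrix}\right)$, whose positive eigenvalues are the singular values of $\mathcal X$. In this last case $X'$ is supported by a rectangle, and we rename the order of the matrix $n$, which only changes constants. We call \emph{support} the triangle $T_n$ or this rectangle.

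Apply the same linear map to the $U_j$. For $x,y\in T_n$ we have $|x-y^T|\ge|x-y|$ and $2|x-y^T|\ge(x_1-x_2)+(y_1-y_2)$. Therefore $X'$ inherits $\mathbf{A_1}$ and $\mathbf{A_2}$. It inherits $\mathbf{A_3}$ for pairs of sites which both satisfy $x_1-x_2>2^j$. It inherits $\mathbf{A_4}$ for sites at distance at least $\varepsilon n$ from the complement of the support; for the second matrix in \eqref{sym}, $\gamma(u)$ becomes $(\gamma(u)+\gamma(u^T))/2$. Nothing more will be used. In Sections \ref{S41}--\ref{S43} we write $X$ for $X'$ and treat the three cases together.

Let $(G,U^G_0,U^G_1,\dots)$ be centered and jointly Gaussian, with the covariance of $(X,U_0,U_1,\dots)$. The covariances of $(U_0,\dots,U_j)$ vanish at distances larger than $2^j$. Hence the Gaussian family satisfies $\mathbf{A_1}$ and $\mathbf{A_2}$ with trivial $\sigma$-fields.

With the notation \eqref{scale}, we measure the size of a random matrix by
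\[
d(M)=\inf\{\varepsilon>0:\ \PP(M\text{ has more than }\varepsilon m\text{ singular values larger than }\varepsilon t)\le\varepsilon\}.
\]
By the Weyl and Ky Fan inequalities, $d$ is subadditive and does not increase under multiplication by a contraction, and $d(M-M')<\varepsilon$ implies $\PP(\Lv(F_M,F_{M'})>\varepsilon)\le\varepsilon$. By Markov's inequality,
\begin{equation}\label{markov}
d(M)^{s+2}\le\frac{\E\|M\|_s^s}{mt^s},\qquad s\ge2.
\end{equation}

\subsection{A universality result for a bounded range of scales}\label{S41}

We first check that the scales far from $\ell$ do not matter.

\begin{lemma}\label{cut}
Assume $\mathbf{A_1}$ and $\mathbf{A_2}$. For $1\le\ell\le n$ and any nonrandom set $S\subset T_n$,
\begin{align}
\E\|[U_j\one_S]\|_q^q&\le Cmt^q\,(2^j/\ell)^{q/p-1},\label{UV}\\
\E\|[(X-U_j)\one_S]\|_2^2&\le Cmt^2\,(\ell/2^j)^\alpha\,(|S|/n^2)^{1/2}.\label{IR}
\end{align}
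Moreover $d([X\one_S])\to0$ as $|S|/n^2\to0$, uniformly in $n$ and $\ell$.
\end{lemma}

\noindent\textbf{Proof.} Apply Lemma \ref{schatten} to $(U_i-U_{i-1})\one_S$ with $r=2^i$. The resulting bound is
\[
C(n/r)(nr)^{q/2}r^{-\alpha q/2}=Cmt^q(r/\ell)^{q/p-1}.
\]
Since $q>p$, Minkowski's inequality and a geometric sum over $i\le j$ give \eqref{UV}. Inequality \eqref{IR} follows from the Cauchy--Schwarz inequality and $mt^2=n^2\ell^{-\alpha}$.

For the last assertion, let $i$ be the largest integer with $2^i\le\max(1,\ell/R)$. For large $R$, $d([U_i\one_S])$ is small, by \eqref{markov} and \eqref{UV} or because $U_0=0$. For fixed $R$, \eqref{IR} takes care of $(X-U_i)\one_S$. \qed

\begin{proposition}\label{mid}
Assume $\mathbf{A_1}$--$\mathbf{A_3}$ and $m\to\infty$. Fix $R\ge1$. Let $i$ be the largest integer with $2^i\le\max(1,\ell/R)$ and $j$ the smallest one with $2^j\ge R\ell$. Set $Y=U_j-U_i$ and $Y^G=U_j^G-U_i^G$. For every $\varphi\in C_c^\infty(0,\infty)$,
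\[
\frac1m\big(\Tr\varphi([Y]/t)-\Tr\varphi([Y^G]/t)\big)\to0\quad\text{in probability.}
\]
\end{proposition}

\noindent\textbf{Proof.} Constants may depend on $R$ and $\varphi$. Write $f=\Tr\varphi$. By $\mathbf{A_2}$, $\av Y_4\le C\ell^{-\alpha/2}$. Fix integers $h,A\ge2$ and let $J=j+h$, $L=A2^J$. Let $S$ be the union of the squares $I_a\times I_b\subset T_n$ with $b<a$, where $I_a=\{(a-1)L+1,\dots,aL-2^J\}$. These squares are at mutual distance larger than $2^J$, we have $x_1-x_2>2^J$ on $S$, and $|T_n\setminus S|\le C(A^{-1}+L/n)n^2$. Set
\[
W=\ell^{\alpha/2}Y\one_S,\qquad Z=[W]/\sqrt{n\ell}=[Y\one_S]/t,
\]
and define $W^G$, $Z^G$ in the same way. Since $|\varphi'(x)|\le C|x|$, we have $|f(M)-f(M')|\le C(\|M\|_2+\|M'\|_2)\|M-M'\|_2$. By \eqref{IR},
\begin{equation}\label{m1}
m^{-1}\E|f([Y]/t)-f(Z)|\le C(A^{-1}+L/n)^{1/4},
\end{equation}
and the same holds for $Y^G$.

Given $\G_J$, the restrictions of $W$ to the squares are independent and centered. Let $W'$ be, given $\G_J$, a centered Gaussian array with the conditional covariance of $W$, and let $Z'=[W']/\sqrt{n\ell}$. Define $w$ by $w^4=n^{-2}\sum_x\E(W_x^4\mid\G_J)$, so that $\E w^4\le C$. Lemma \ref{lind} gives
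\begin{equation}\label{m2}
m^{-2}\,\E\big(|f(Z)-\E(f(Z')\mid\G_J)|^2\bigm|\G_J\big)\le C_{h,A}(1+w)^6/m .
\end{equation}
It also gives $m^{-2}\Var f(Z^G)\le C_{h,A}/m$.

Because $\G_J\subset\G_j$, the conditional covariance of $W$ given $\G_J$ vanishes at distances larger than $2^j\le2R\ell$. We may thus apply Lemma \ref{interp} with $r=2^j$, and get
\begin{equation}\label{m3}
m^{-1}|\E(f(Z')\mid\G_J)-\E f(Z^G)|\le C(1+w^2)\Delta,
\end{equation}
where $\E\Delta^2\le C\epsilon_h$ by $\mathbf{A_3}$. The constants in this last step do not depend on $h$ or $A$. We conclude by letting $n$, and then $A$ and $h$, tend to infinity. \qed

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{cut}, $d([X]-[Y])$ and $d([G]-[Y^G])$ are uniformly small when $R$ is large. It remains to show, for fixed $R$, that $\Lv(F,F')\to0$ in probability, where $F=F_{[Y]}$ and $F'=F_{[Y^G]}$.

By \eqref{IR}, if $K$ is large then, with probability close to one, $F(x)$ and $F'(x)$ are at most $K/x^2$ for all $x$. Given $\varepsilon>0$, let $x_k=k\varepsilon/2$ and choose $k_0$ with $K/x_{k_0}^2\le\varepsilon/2$. For $1\le k<k_0$, take $\varphi_k\in C_c^\infty(x_k,\infty)$ with values in $[0,1]$ and equal to $1$ on $[x_{k+1},x_{k_0}]$. By Proposition \ref{mid}, with probability close to one,
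\[
F(x_{k+1})\le m^{-1}\Tr\varphi_k([Y]/t)+\varepsilon/2\le m^{-1}\Tr\varphi_k([Y^G]/t)+\varepsilon\le F'(x_k)+\varepsilon
\]
for all these $k$, and likewise with $F$ and $F'$ exchanged. By monotonicity, $\Lv(F,F')\le\varepsilon$. \qed

\subsection{Proof of Theorems \ref{T2} and \ref{T4}}\label{S43}

We shall prove that, if $\ell\to\infty$ and $m\to\infty$, then for each $x>0$,
\begin{equation}\label{weyl}
F_{[G]}(x)\to\kappa x^{-p}\quad\text{in probability.}
\end{equation}
Fix integers $A$ and $B$, and let $s=\lceil\ell/B\rceil$ and $L=ABs$, so that $L/\ell\to A$. Cut $\{1,\dots,n\}$ into consecutive intervals $I_a$ of length $L$, ignoring the remainder. We keep the squares $I_a\times I_b$ which are at distance at least $\varepsilon_nn$ from the complement of the support. If $\varepsilon_n\to0$ slowly enough, then uniformly over $x,y$ in the same kept square,
\begin{equation}\label{cov}
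\Cov(G_x,G_y)=\gamma(x-y)+o(1)(1+|x-y|)^{-\alpha}.
\end{equation}

\noindent\textit{Step 1: Reduction to independent squares.} Choose $j$ with $\sqrt A\,\ell\le2^j<2\sqrt A\,\ell$. For a kept square $Q$, let $Q'$ be the set of its sites at distance larger than $2^j$ from the complement of $Q$. The restrictions of $U_j^G$ to the sets $Q'$ are independent. Given these restrictions, we sample, independently for each $Q$, a copy of $(G,U_0^G,U_1^G,\dots)|_Q$ from its conditional law given $U^G_j|_{Q'}$. We put zero outside the kept squares.

The resulting family $(\tilde G,\tilde U_0,\tilde U_1,\dots)$ satisfies $\mathbf{A_1}$ and $\mathbf{A_2}$. The restrictions of $\tilde G$ to the kept squares are independent, and each has the same law as for $G$. On the union $S$ of the sets $Q'$ we have $G-\tilde G=(G-U_j^G)-(\tilde G-\tilde U_j)$. The part of the support outside $S$ has at most $(CA^{-1/2}+o(1))n^2$ sites. Setting $M=[\tilde G]$, we deduce from Lemma \ref{cut} that
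\begin{equation}\label{s1}
\lim_{A\to\infty}\sup_B\limsup_{n\to\infty}d([G]-M)=0.
\end{equation}

\noindent\textit{Step 2: Reduction to blocks of fixed dimension.} Cut each $I_a$ into intervals of length $s$, and let $P$ be the orthogonal projection onto the span of their indicator vectors. We claim that, for fixed $A$,
\begin{equation}\label{s2}
\lim_{B\to\infty}\limsup_{n\to\infty}d(M-PMP)=0.
\end{equation}
Since $M-PMP=H+PH^T$ with $H=(I-P)M$, it is enough to bound $d(H)$. Let $\Sigma_1=\E HH^T$ and $\Sigma_2=\E H^TH$. The first matrix is a compression of $\E M^2$ and the second is dominated by $\E M^2$. Hence, by Jensen's inequality,
\[
\Tr\Sigma_k^{q/2}\le\E\|M\|_q^q\le C_Amt^q,\qquad k=1,2.
\]
The last bound comes from \eqref{UV} for $\tilde U_j$ and from Lemma \ref{schatten} for the $L$-dependent array $\tilde G-\tilde U_j$. By \eqref{NCK},
\[
\E\|H\|_{2q}^{2q}\le C_Amt^q\max(\|\Sigma_1\|,\|\Sigma_2\|)^{q/2}.
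\]
In view of \eqref{markov}, we have to show that $\|\Sigma_k\|/t^2$ is small.

Both matrices are block diagonal, and each diagonal block is a sum of at most $n/L$ terms, one for each $L\times L$ block of $M$ in a given row or column. Let $\Gamma$ be the covariance of such a block, and $\Gamma_{v,v'}$ the covariance matrix between its columns $v$ and $v'$. The corresponding terms are
\begin{equation}\label{terms}
\sum_v(I-P)\Gamma_{v,v}(I-P)\qquad\text{and}\qquad\big(\Tr((I-P)\Gamma_{v,v'})\big)_{v,v'}.
\end{equation}
We treat a block below the diagonal; for the others, exchange the coordinates. Let $\delta>0$ and $c_\delta=\min(c,\delta^{-\alpha})$, a uniformly continuous function on $\R^2$. By \eqref{cov}, $\Gamma=\Gamma'+\Gamma''$, where
\[
\Gamma'(x,y)=\ell^{-\alpha}c_\delta\Big(\frac{x-y}\ell\Big),\qquad|\Gamma''(x,y)|\le e(|x-y|),\qquad e(k)=\frac{C\one_{k\le C\delta\ell}+o(1)}{(1+k)^\alpha}.
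\]
The entries of $(I-P)\Gamma'_{v,v'}$ are at most $\ell^{-\alpha}\omega_\delta(s/\ell)$, where $\omega_\delta$ is the modulus of continuity of $c_\delta$. So $\Gamma'$ contributes at most $L^2\ell^{-\alpha}\omega_\delta(s/\ell)$ to the norms of the matrices \eqref{terms}. Next, $\|\Gamma''_{v,v}\|\le2\sum_{k\le L}e(k)$ and $|\Tr((I-P)\Gamma''_{v,v'})|\le2Le(|v-v'|)$. So $\Gamma''$ contributes at most $4L\sum_{k\le L}e(k)$. Altogether,
\[
\limsup_n\|\Sigma_k\|/t^2\le A\,\omega_\delta(2/B)+C\delta^{1-\alpha}.
\]
Letting $B\to\infty$ and then $\delta\to0$ proves \eqref{s2}.

\medskip\noindent\textit{Step 3: Existence of the limit.} In the basis of normalized indicators, $PMP/t$ is a symmetric matrix made of $m'\times m'$ blocks of fixed order $AB$, where $m'=[n/L]\sim m/A$. The blocks below the diagonal are independent and Gaussian. By \eqref{cov}, $m'$ times the covariance of two entries of a kept block, whose positions differ by $u$, converges uniformly to
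\[
\frac{B^{\alpha-1}}{AB}\int_{[0,1]^2}\int_{[0,1]^2}c(u+v-v')\,dv\,dv'.
\]
The classical moment method applies to such a matrix. In Wick's formula for the normalized trace of the $k$-th power, only the noncrossing pairings survive, and each gives a convergent Riemann sum. The limit is $O(C^k)$, and the variance tends to zero. Thus $F_{PMP}$ converges in probability, for $\Lv$, to a bounded nonrandom function $F_{A,B}$. It depends only on $A$, $B$, $c$ and the shape of the support.

By \eqref{s1} and \eqref{s2}, for each $\varepsilon>0$ we have $\limsup_n\PP(\Lv(F_{[G]},F_{A,B})>\varepsilon)\le\varepsilon$, provided $A$ and then $B$ are large enough. Let $\varepsilon\to0$ and extract a limit of the $F_{A,B}$ by Helly's theorem. We obtain a finite nonincreasing function $F$ such that $F_{[G]}(x)\to F(x)$ in probability at its continuity points. For two arrays with the same $c$, and two sequences $\ell$, the same $A$ and $B$ can be used. So $F$ depends only on $c$ and on the shape of the support.

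Now replace $\ell$ by $a\ell$. Then $m$ becomes $m/a$ and $t$ becomes $a^{1/p}t$, whence $F(x)=aF(a^{1/p}x)$ at continuity points. This proves \eqref{weyl} for some $\kappa\in[0,\infty)$.

\medskip\noindent\textit{Step 4: The constant is positive.} Take $P$ as above with $A=B=1$, and let $H=P[G]P/t$. Its rank is at most $m$, and $\liminf m^{-1}\E\|H\|_2^2>0$ by \eqref{cov}. Let $\rho$ be the number of singular values of $H$ larger than $\varepsilon$. If $\kappa=0$, then \eqref{weyl} for $G$ and $-G$ shows that $\rho/m\to0$ in probability. For $R\ell\le2^j<2R\ell$,
\[
\|H\|_2\le\varepsilon\sqrt m+\rho^{1/2-1/q}\,\|[U_j^G]/t\|_q+\|[G-U^G_j]/t\|_2 .
\]
Lemma \ref{cut} and H\"older's inequality give $\limsup m^{-1}\E\|H\|_2^2\le C(\varepsilon^2+R^{-\alpha})$. As $\varepsilon$ and $R$ are arbitrary, this is a contradiction.

\medskip\noindent\textit{Step 5: Conclusion.} By Theorem \ref{T1}, \eqref{weyl} also holds for $[X]$. Take $\ell=n/k$. Since $\lambda_k([X])>xt$ if and only if $F_{[X]}(x)\ge1$, we get $\lambda_k([X])/t\to\kappa^{1/p}$. This proves Theorem \ref{T2}(i) and Theorem \ref{T4}.

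For (ii), repeat Steps 1 and 3 with $\ell=B=s=1$. Then $PMP=M$, and the limiting covariance of the blocks is $\gamma(u)/A$. Together with Theorem \ref{T1}, applied to $X$ and to $-X$, this gives the symmetric limit $\mu$. No mass escapes to infinity, because $\av X_2\le C$. Finally, let $x_i\to\infty$ be continuity points of $\mu$. Choose $n_i$ increasing so fast that $x_i^p=o(n_i)$ and, in probability,
\[
x_i^p\big(n_i^{-1}N(x_i\sqrt{n_i};M_{n_i}(X))-\mu(x_i,\infty)\big)\to0 .
\]
Then \eqref{weyl} for $[X]$, with $\ell=x_i^p$ and $x=1$, gives $x_i^p\mu(x_i,\infty)\to\kappa$. \qed

\subsection{Proof of Corollary \ref{C6}}

Assumption $\mathbf{A_4}$ follows from $\gamma=\sum_{k\ge\nu}k!\,\phi_k^2\,\gamma_\Psi^k$, where $\gamma_\Psi$ is the covariance of $\Psi$. For the other assumptions we split $\Psi$ into independent fields of finite range. Let $\chi\ge0$ be smooth, radial, positive definite and supported by the unit disc. Put
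\begin{equation}\label{ref}
\gamma^0_j(u)=\int_1^{2^j}\chi(u/s)\,s^{-\beta-1}\,ds,\qquad0\le j\le\infty,
\end{equation}
and normalize $\chi$ so that $\gamma_\infty^0(u)=b_0|u|_2^{-\beta}$ for $u\in\Z^2\setminus\{0\}$. Let
\[
\gamma_j(u)=\gamma_j^0(u)+(\gamma_\Psi-\gamma_\infty^0)(u)\one_{|u|\le2^j}-K2^{-\beta j}\one_{u=0}.
\]
Since $\sum_{|u|>2^j}|\gamma_\Psi-\gamma^0_\infty|(u)\le C2^{-\beta j}$, for large $K$ the Fourier series of $\gamma_j$ increases with $j$. Its limit is the spectral density of $\Psi$. By compactness it is positive for $j\ge j_0$. We may therefore write $\Psi=\sum_{j\ge1}\Psi^j$, with independent Gaussian fields $\Psi^j$ of covariance $0$ for $j<j_0$, $\gamma_{j_0}$ for $j=j_0$ and $\gamma_j-\gamma_{j-1}$ for $j>j_0$. The field $\Psi^j$ is $2^j$-dependent, and $\Psi^{>j}=\sum_{i>j}\Psi^i$ has variance $\rho_j^2\le C2^{-\beta j}$.

Let $\G_j=\sigma(\Psi^i,i>j)$ and $U_j=X-\E(X\mid\G_j)$. Then $\mathbf{A_1}$ holds. We have $\E(X_x\mid\G_j)=\sum_{k\ge\nu}\phi_k\rho_j^kH_k(\Psi_x^{>j}/\rho_j)$. For $2\le s\le q$, its $\mathbb L^s$-norm is at most $C\rho_j^\nu$ times that of $X_x$, by hypercontractivity if $(s-1)\rho_j^2\le1$ and by Jensen's inequality otherwise. This gives $\mathbf{A_2}$.

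With $s=4$, the same bound shows that $\mathbf{A_3}$ is stable under $\mathbb L^4$-approximation of $\phi$ by functions of rank at least $\nu$. So we may assume that $\phi$ is a polynomial. The variable $\E(Y_xY_y\mid\G_J)$ is a function of $(\Psi_x^{>J},\Psi_y^{>J})$. Differentiating it replaces $\phi$, in one factor, by $\phi'$, which has rank at least $\nu-1$. The Gaussian Poincar\'e inequality bounds its variance by $C\rho_J^2\rho_i^{4\nu-2}\le C2^{-\beta(J-i)}2^{-2\alpha i}$. \qed

\subsection{Proof of Theorem \ref{T7}}

Let $\E^\pm_R$ denote the critical measure in $\{|x|<R\}$ with $\pm$ boundary condition. Besides the FKG inequality and the Markov property, we use the following known facts.
\begin{enumerate}
\item[(F1)] In infinite volume, $n^{k/8}\E\prod_{a\le k}\sigma_{\lceil nz_a\rceil}$ converges to a continuous function, locally uniformly on distinct points $z_a\in\R^2$. For $k=2$ the limit is $c_0|z_1-z_2|_2^{-1/4}$. Also $\E_R^+\sigma_0\le CR^{-1/8}$. See \cite[Section 1.1]{CHI}.
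\item[(F2)] In infinite volume, $\E\prod_{a\le2k}\sigma_{x_a}$ is nonnegative and at most the sum over pairings of the products of two-point functions \cite{New}.
\item[(F3)] There is $a_0>0$ such that, in the wired critical FK-Ising measure on $\{|x|\le R\}$, the box $\{|x|\le r\}$ is connected to the boundary with probability at most $C(r/R)^{a_0}$. This follows from the crossing estimates of \cite{DHN}.
\end{enumerate}
Let $f$ be increasing, bounded by $1$, and depend on the spins in $\{|x|\le r\}$. By the Edwards--Sokal coupling and (F3), $\E_R^+f-\E_R^-f\le C(r/R)^{a_0}$. Any other boundary condition gives a value between these two. For two such functions, $ff'=(f+1)(f'+1)-f-f'-1$. Hence, for any boundary conditions $\tau$ and $\tau'$,
\begin{equation}\label{mix}
|\E_R^\tau(ff')-\E_R^{\tau'}(ff')|\le C(r/R)^{a_0}.
\end{equation}

\noindent\textit{Step 1: The assumptions.} Take $q=4>8/3$. The grid of level $j$ consists of the boundary of $\Lambda_n$ and of the sites having a coordinate divisible by $2^j$. Let $\G_j$ be generated by the spins on this grid, $V_j=\E(\sigma\mid\G_j)$ and $U_j=\sigma-V_j$. The cells of the grid are independent given $\G_j$, which yields $\mathbf{A_1}$.

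Let $d_j(x)$ be the distance from $x$ to the grid. The variable $V_j(x)$ is an increasing function of the spins within distance $2^j$ of $x$. By (F1),
\begin{equation}\label{bj}
|V_j(x)|\le b_j(x):=C(1+d_j(x))^{-1/8}.
\end{equation}
The proportion of sites with $d_j(x)<k$ is at most $Ck2^{-j}$. So $\av{b_j}_6\le C2^{-j/8}$, which yields $\mathbf{A_2}$.

In $\mathbf{A_3}$ we have $Y=V_i-V_j$, and only $|x-y|\le2^j$ matters. Apply \eqref{mix} in the box of radius $d_J(x)$ around $x$. Since $b_j\le b_i$,
\begin{equation}\label{A3det}
|\E(Y_xY_y\mid\G_J)-\E(Y_xY_y)|\le Cb_i(x)b_i(y)\min\big(1,2^j/d_J(x)\big)^{a_0}.
\end{equation}
H\"older's inequality, with exponent $6$ for each of the three factors, yields $\mathbf{A_3}$.

For $\mathbf{A_4}$, let $\gamma$ be the infinite volume covariance and $r=[\min(|x-y|,\varepsilon n)/3]$. Let $f_x$ be the conditional expectation of $\sigma_x$ given the spins at distance at least $r$ from $x$. It is increasing and bounded by $C(1+r)^{-1/8}$, and $\E\sigma_x\sigma_y=\E f_xf_y$. The same identity, with the same functions, holds in infinite volume. Now use \eqref{mix} with $R$ of order $\varepsilon n$, together with $|\E\sigma_x|\le C_\varepsilon n^{-1/8}$.

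\medskip\noindent\textit{Step 2: The operator norm.} Let $r=2^j$. Given $\G_j$, the restrictions of $U_j-U_{j-1}$ to the squares of side $r$ are independent and centered. By \eqref{bj} their Euclidean norms are at most $Cr^{7/8}$. Applying Lemma \ref{norm} and summing over the levels, we get for all integers $k\ge1$
\begin{equation}\label{op}
\big(\E\|M_n(U_j)\|^{2k}\big)^{1/2k}\le C\big(\sqrt n\,r^{3/8}+\sqrt k\,r^{7/8}\big).
\end{equation}
Moreover $\|M_n(V_j)\|\le\|M_n(V_j)\|_2\le Cnr^{-1/8}$. For $k\le n^2$, take $r$ of order $n/\sqrt k$. For larger $k$, use $\|M_n(\sigma)\|\le2n$. In both cases $(\E\|M_n(\sigma)\|^{2k})^{1/2k}\le Cn^{7/8}k^{1/16}$. Hence, for large $x$,
\begin{equation}\label{upper}
\PP(\|M_n(\sigma)\|>xn^{7/8})\le e^{-x^{16}/C}.
\end{equation}

\noindent\textit{Step 3: Proof of (i).} We go back to the proof of Theorem \ref{T1}. By \eqref{op} with $k=\lceil m\rceil$, we have $\|M_n(U_i)\|\le CR^{-3/8}t$ outside an event of probability $e^{-m}$. By \eqref{bj} and \eqref{A3det}, the bounds \eqref{IR} and \eqref{m1}, and those on $w$ and $\Delta$, hold surely and not only in the mean. The only other random error is \eqref{m2}, to which we apply Chebyshev's inequality. Thus, for large $m$ and outside an event of probability $C_\varepsilon/m$, each of the finitely many variables $m^{-1}\Tr\varphi_k([Y]/t)$ is within $\varepsilon/4$ of a nonrandom number. It follows that, if $\sigma'$ is an independent copy of $\sigma$, then for every $\varepsilon>0$,
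\[
\PP\big(\Lv(F_{M_n(\sigma)},F_{M_n(\sigma')})>\varepsilon\big)\le C_\varepsilon/m .
\]
By Section \ref{S43}, $F_{M_n(\sigma')}$ is close to $\kappa x^{-p}$ on any given finite set, with probability at least $1/2$, once $\ell$ and $m$ are large. Take $\ell=n/k$ and use independence. For each $\varepsilon>0$ we find $K$ such that
\begin{equation}\label{rate}
\PP\Big(\Big|\frac{\lambda_k(M_n(\sigma))}{n^{7/8}(\kappa/k)^{3/8}}-1\Big|>\varepsilon\Big)\le\frac Kk\qquad\text{for }K\le k\le n/K.
\end{equation}
These bounds are summable along $k=[(1+\varepsilon)^i]$, and $\lambda_k$ is monotone in $k$. This proves (i).

\medskip\noindent\textit{Step 4: Proof of (ii).} Let $K_n$ be the operator on $L^2[0,1]$ with kernel $n^{1/8}M_n(\sigma)_{\lceil nz\rceil}$, $z\in[0,1]^2$. Its nonzero eigenvalues are those of $n^{-7/8}M_n(\sigma)$. Let $P_h$ be the projection onto the functions which are constant on the dyadic intervals of length $2^{-h}$. By (F1), (F2) and dominated convergence, the joint moments of the entries of $P_hK_nP_h$ converge, and they have Gaussian growth. So $P_hK_nP_h$ converges in law. We claim that
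\begin{equation}\label{S4norm}
\lim_{h\to\infty}\lim_{n\to\infty}\E\Tr(K_n-P_hK_nP_h)^4=0.
\end{equation}

Expand the power into $16$ terms. Up to its sign, each is the mean of $S_n(z_1,\dots,z_4)=\E\prod_aK_n(z_a)$ over random points $z_a$ of the following kind. Take $x_1,\dots,x_4$ independent and uniform on $[0,1]$, and $x_5=x_1$. Then $z_a$ is either $(x_a,x_{a+1})$ or a uniform point in the dyadic square which contains it.

Let $\tilde z$ be the point $z$ with its coordinates sorted. By (F1) and (F2), $S_n^{3/2}\le C\sum_{a\ne b}|\tilde z_a-\tilde z_b|^{-3/4}$. One coordinate of $z_b$ is uniform and independent of $z_a$, so the right-hand side has a mean bounded uniformly in $h$. By this uniform integrability and (F1), we may let $n\to\infty$ and then $h\to\infty$ under the mean. The $16$ terms have the same limit, and their signs add up to zero. This proves \eqref{S4norm}.

Consequently the laws of $K_n$ form a Cauchy sequence for the Prokhorov distance on the Schatten class of order $4$. Let $\K$ have the limiting law. Eigenvalues are continuous for the operator norm, so they converge jointly. The bound \eqref{rate} passes to the limit, and the Borel--Cantelli lemma along geometric sequences gives the almost sure asymptotics. The upper bound in \eqref{tail} follows from \eqref{upper}.

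For the lower bound, cut $(n/2,n]\times(0,n/2]$ into $N^2$ equal squares, with $n$ a multiple of $2N$. The sum of the entries of $M_n(\sigma)$ over one square is a symmetric variable, increasing in $\sigma$. Its variance is of order $(n/N)^{15/4}$, and its kurtosis is at most $3$ by (F2). By the Paley--Zygmund inequality, it exceeds $(n/N)^{15/8}/C$ with probability at least $1/C$. By the FKG inequality, this happens for all the squares with probability at least $C^{-N^2}$, and then $\|K_n\|\ge N^{1/8}/C$. Take $N$ of order $x^8$, and use that $\K$ and $-\K$ have the same law.

\medskip\noindent\textit{Step 5: Proof of (iii).} Compress $n^{-7/8}M_n(G)$ to the span of the indicators of $k$ disjoint intervals of length $[n/k]$. The result converges in law to a centered Gaussian symmetric matrix of order $k$. This limit is nondegenerate because $\hat c>0$. So its smallest eigenvalue exceeds $x$ with probability at least $e^{-C_kx^2}$. The min-max principle ends the proof. \qed

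\section{Technical results}\label{S5}

\subsection{Norms of matrices with independent blocks}

We recall the noncommutative Khintchine inequality \cite{LP}. If $H=\sum_a\zeta_aA_a$, where the $A_a$ are nonrandom matrices and the $\zeta_a$ are independent signs or standard Gaussian variables, then for $s\ge2$,
\begin{equation}\label{NCK}
\E\|H\|_s^s\le C_s\big(\Tr(\E HH^T)^{s/2}+\Tr(\E H^TH)^{s/2}\big).
\end{equation}
In the next two lemmas $r\le n$ is a positive integer. We cut $\{1,\dots,n\}$ into consecutive intervals $I_a$ of length $r$, the last one possibly shorter, and call squares the sets $(I_a\times I_b)\cap T_n$.

\begin{lemma}\label{schatten}
If $Y$ is centered and $r$-dependent given some $\sigma$-field, then
\[
\E\|[Y]\|_q^q\le C_q\,(n/r)(nr)^{q/2}\,\av Y_q^q.
\]
\end{lemma}

\noindent\textbf{Proof.} Divide the squares into four classes, according to the parities of $a$ and $b$. Within a class, the matrices $[Y\one_Q]$ are conditionally independent and centered. By symmetrization and \eqref{NCK}, it suffices to bound $\E\Tr(\sum_Q[Y\one_Q]^2)^{q/2}$. The matrix $\sum_Q[Y\one_Q]^2$ is nonnegative and block diagonal. Its $a$-th block has trace at most $\rho_a=\sum_{i\in I_a}\sum_j[Y]_{ij}^2$. Finally $\sum_a\rho_a^{q/2}\le(nr)^{q/2-1}\sum_{i,j}|[Y]_{ij}|^q$ by H\"older's inequality. \qed

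\begin{lemma}\label{norm}
Assume that, given some $\sigma$-field, the restrictions of $Y$ to the squares are independent and centered, with Euclidean norms at most a constant $b$. For all integers $k\ge1$,
\[
(\E\|[Y]\|^{2k})^{1/2k}\le Cb\,(\sqrt{n/r}+\sqrt k).
\]
\end{lemma}

\noindent\textbf{Proof.} We may assume $k\ge n/r$. At the cost of a factor $2$, multiply the blocks by the entries of an independent symmetric random sign matrix $\zeta$ of order $\lceil n/r\rceil$. Expand the trace of the $2k$-th power in blocks. A product of signs has mean $0$ or $1$, and the trace of a product of blocks is at most the product of their Hilbert--Schmidt norms. Hence $\E\Tr[Y]^{2k}\le(Cb)^{2k}\E\Tr\zeta^{2k}$. By the subgaussian bound for $\|\zeta\|$, $\E\Tr\zeta^{2k}\le(Ck)^k$. \qed

\subsection{Comparison lemmas}

The block Lindeberg method and Gaussian interpolation are used in \cite{BMP} to get errors $o(n)$ on traces. We need errors $o(m)$, where $m$ may grow arbitrarily slowly. Fix $\varphi\in C_c^\infty(0,\infty)$, on which the constants depend, and write $f(Z)=\Tr\varphi(Z)=\int\hat\varphi(\tau)\Tr e^{\mathrm i\tau Z}d\tau$. For arrays $W$, $W'$ on $T_n$, we set $Z=[W]/\sqrt{n\ell}$ and $Z'=[W']/\sqrt{n\ell}$, where $1\le\ell\le n$.

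\begin{lemma}\label{lind}
Let $W$ be centered and supported by disjoint squares of side at most $L$, where $L\ge\ell$, with independent restrictions to these squares. Let $W'$ be centered Gaussian with the same covariance, and $w=\av W_4$. Then
\[
\E|f(Z)-\E f(Z')|^2\le C(L/\ell)^2(1+w)^6\,m .
\]
\end{lemma}

\noindent\textbf{Proof.} Write $Z=\sum_QZ_Q$ as a sum over the squares. H\"older's inequality gives $\E\|Z\|_2^4\le Cm^2w^4$ and
\[
\sum_Q\E\|Z_Q\|_2^k\le C(L/\ell)^{k-2}m^{2-k/2}w^k,\qquad k=3,4.
\]
The same bounds hold for $Z'$. By Duhamel's formula, the second and third derivatives of $f$ in a direction $D$ are bounded by $C\|D\|_2^2$ and $C\|D\|_2^3$. Replace the $Z_Q$ by the $Z'_Q$ one at a time and expand to the second order. This gives $|\E f(Z)-\E f(Z')|\le C(L/\ell)\sqrt m\,w^3$.

Let $D_Q$ be the change in $Z$ when $Z_Q$ is resampled. The change in $f(Z)$ is $\Tr(\varphi'(Z)D_Q)+O(\|D_Q\|_2^2)$. The $D_Q$ have disjoint supports and $\|\varphi'(Z)\|_2\le C\|Z\|_2$. So the Efron--Stein inequality gives
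\[
\Var f(Z)\le C\,\E\big(\|Z\|_2^2\max_Q\|D_Q\|_2^2\big)+C\sum_Q\E\|D_Q\|_2^4\le C(L/\ell)^2mw^4,
\]
where we used the Cauchy--Schwarz inequality and $\max_Q\|D_Q\|_2^4\le\sum_Q\|D_Q\|_2^4$. \qed

\begin{lemma}\label{interp}
Let $W$ and $W'$ be centered $r$-dependent Gaussian arrays which vanish when $x_1-x_2\le r$. Let $\omega(0)=1$ and $\omega(k)=1/r$ for $k\ne0$, and set
\[
\Delta^2=n^{-2}\sum_{|x-y|\le r}\omega(x_1-y_1)\,\omega(x_2-y_2)\,\big(\E W_xW_y-\E W'_xW'_y\big)^2 .
\]
Then
\[
|\E f(Z)-\E f(Z')|\le Cm\Delta\Big(1+\frac r\ell\big(\av W_2^2+\av{W'}_2^2\big)\Big).
\]
\end{lemma}

Note that $\sum_{|u|\le r}\omega(u_1)\omega(u_2)=9$, so that $\Delta$ is controlled by $\mathbf{A_3}$.

\medskip\noindent\textbf{Proof.} Take $W$ and $W'$ independent and let $Z_s=\sqrt sZ+\sqrt{1-s}Z'$. By Gaussian integration by parts,
\[
\frac d{ds}\E f(Z_s)=-\frac1{2n\ell}\int\hat\varphi(\tau)\tau^2\int_0^1\sum_{|x-y|\le r}(\E W_xW_y-\E W'_xW'_y)\,\E\Tr(E_xVE_yV')\,dv\,d\tau .
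\]
Here $E_x=[\one_{\{x\}}]$, $V=e^{\mathrm iv\tau Z_s}$ and $V'=e^{\mathrm i(1-v)\tau Z_s}$, and we only sum over sites with $x_1-x_2>r$ and $y_1-y_2>r$. Both $\|V-I\|_2$ and $\|V'-I\|_2$ are at most $|\tau|\|Z_s\|_2$. The trace equals
\[
V_{x_1y_1}V'_{y_2x_2}+V_{x_2y_2}V'_{y_1x_1}+V_{x_1y_2}V'_{y_1x_2}+V_{x_2y_1}V'_{y_2x_1},
\]
and the last two terms only involve off-diagonal entries. Therefore
\[
\sum_{|x-y|\le r}\frac{|\Tr(E_xVE_yV')|^2}{\omega(x_1-y_1)\,\omega(x_2-y_2)}\le C\big(n+r\tau^2\|Z_s\|_2^2\big)^2 .
\]
We conclude by the Cauchy--Schwarz inequality and $\E\|Z_s\|_2^2\le2m(\av W_2^2+\av{W'}_2^2)$. \qed

\section{Appendix: proof of Proposition \ref{P3}}

Let $T$ be the integral operator with the symmetric kernel $\hat c$. We have $\hat c(\xi,\eta)\le C|\xi|^{\alpha-2}$ and $T1(\xi)=C|\xi|^{\alpha-1}$.

\medskip\noindent\textit{Step 1: Uniqueness.} For a family of symmetric measures, $g(\xi,\mathrm iv)=\mathrm ih(\xi)$ with $0<h\le1/v$, and \eqref{QVE} reads $1/h=v+Th$. It is enough to prove uniqueness for large $v$. If $h_1$ and $h_2$ are solutions, then $D=|h_1-h_2|$ satisfies $D\le h_1h_2\,TD$. On $\{|\xi|>1\}$ this gives $D\le C|\xi|^{\alpha-2}+v^{-2}T(D\one_{|\eta|>1})$. The restriction of $T$ to this set is bounded on $L^1$ and on $L^\infty$. Iterating, we find that $D\in L^1(\R)$.

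Now integrate $D(v+Th_1)\le h_2\,TD$. We get $\int D(v+Th_1)\le\int D\,Th_2<\infty$. Adding the inequality with $h_1$ and $h_2$ exchanged shows that $D=0$ almost everywhere, and then everywhere by the equation.

By uniqueness and the homogeneity of $\hat c$, if a solution exists then $\nu_\xi$ is the image of $\nu_1$ under $y\mapsto|\xi|^{-1/p}y$. Hence
\begin{equation}\label{moment}
\int_\R\nu_\xi(1,\infty)\,d\xi=\int|y|^p\,\nu_1(dy).
\end{equation}

\noindent\textit{Step 2: Existence.} Consider \eqref{ref} with $\beta=\alpha$ and $b_0=c_0$. The Gaussian field with covariance $\gamma_\infty^0$ satisfies $\mathbf{A_1}$--$\mathbf{A_4}$, with $U_j$ of covariance $\gamma_j^0$. Let $\mu$ be its limiting spectral distribution, $\mu^j$ that of $U_j$, and $f_j$ the spectral density of $U_j$ on $[-\frac12,\frac12]^2$. By \eqref{IR}, $\mu^j\to\mu$. By Theorem \ref{T2}, we can choose $j=j(\ell)$ so large that, as $\ell\to\infty$, we have $2^j/\ell\to\infty$ and $\ell\mu^j(x\ell^{1/p},\infty)\to\kappa x^{-p}$ for all $x>0$.

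Since $\gamma_j^0$ has finite range, it is known that $\mu^j=\int_{-1/2}^{1/2}\mu^j_\theta\,d\theta$, where the Stieltjes transforms of the probability measures $\mu_\theta^j$ form the unique solution of \eqref{QVE} with kernel $f_j$ (see \cite{KP}, \cite[Theorem 3]{BMP} and \cite{PP}). By uniqueness these measures are symmetric. For $|\xi|\le\ell/2$, let $\nu_\xi^\ell$ be the image of $\mu^j_{\xi/\ell}$ under $y\mapsto\ell^{-1/p}y$. The transforms $g^\ell$ of these measures solve \eqref{QVE} with kernel
\[
\hat c_\ell(\xi,\eta)=\ell^{\alpha-2}f_j(\xi/\ell,\eta/\ell)\,\one_{|\xi|,|\eta|\le\ell/2},
\]
and $\int\nu_\xi^\ell(x,\infty)\,d\xi\to\kappa x^{-p}$. By Poisson summation, $f_j(\theta)=\int_1^{2^j}s^{1-\alpha}\hat\chi(s\theta)\,ds+O(1)$. So $\hat c_\ell\le C\hat c$, and $\hat c_\ell\to\hat c$ pointwise.

Along a subsequence, $g^\ell(\cdot,z)$ converges weakly-$*$ in $L^\infty$ for all $z$ in a countable dense set. The equation then shows that it converges at each $\xi\ne0$. The variance of $\nu_\xi^\ell$ is $\int\hat c_\ell(\xi,\eta)\,d\eta\le C|\xi|^{\alpha-1}$. Hence $\nu_\xi^\ell$ converges to a probability measure $\nu_\xi$, and these limits solve \eqref{QVE}.

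\medskip\noindent\textit{Step 3: The value of $\kappa$.} By scaling, $\nu_\xi(\{1\})=0$ for almost every $\xi$. In view of \eqref{moment} and dominated convergence, it remains to show that $\nu_\xi^\ell(1,\infty)\le C|\xi|^{\alpha-2}$ for large $|\xi|$.

Let $\tau=\int\hat c_\ell(\xi,\eta)\nu_\eta^\ell\,d\eta$. Then $\tau(\R)\le C|\xi|^{\alpha-1}$ and $\tau(|y|>1/4)\le C|\xi|^{\alpha-2}$. By Schur's formula, $\nu_\xi^\ell$ is the spectral measure at $e=(1,0)$ of the operator
\[
H(a,\psi)=\Big(\int\psi\,d\tau,\ a+y\psi(y)\Big)\quad\text{on }\R\oplus L^2(\tau).
\]
Let $\Pi_0$ be the projection onto $\R\oplus L^2(\{|y|\le1/4\},\tau)$, and $\Pi$ the spectral projection of $H$ for $(1,\infty)$. For large $|\xi|$ we have $\|\Pi_0H\Pi_0\|\le1/2$. Therefore
\[
\|\Pi\Pi_0\|\le\|\Pi H\Pi_0\|\le\tfrac12\|\Pi\Pi_0\|+\tau(|y|>1/4)^{1/2}.
\]
It follows that $\nu_\xi^\ell(1,\infty)=\|\Pi e\|^2\le4\tau(|y|>1/4)\le C|\xi|^{\alpha-2}$. \qed

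\end{document}
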